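\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\sh}{\mathcal{H}^1}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\title{Crystallization of cross-tie walls in highly anisotropic nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the pattern selected, when the splay constant $L$ is large, by the variational problem
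\[
\inf E_0(u)\quad\mbox{where}\quad E_0(u):=\frac L2\int(\dive u)^2+\frac16\int_{J_u}|u_+-u_-|^3\,d\sh ,
\]
introduced by Golovaty, Sternberg and Venkatraman for nematic films. Here $u$ is a unit vector field in a periodic strip of height $2H$, with opposite tangential data on the top and bottom. We prove that the least energy per unit length is
\[
\frac43-\frac{3(\pi+4)^2}{1024}\,\frac{H^2}{L^2}+o(L^{-2}),
\]
and that every almost minimizer converges, after blow-up at most points of its wall, to an explicit periodic chain of vortices and antivortices. This chain is a cross-tie wall of period $3(\pi+4)H^2/(64L)$. We assume no symmetry and no bound on the number of defects. In particular, we obtain the energy and convergence assertions of the third conjecture of those authors.
\end{abstract}

\section{Introduction}

The elastic response of a nematic liquid crystal is governed by several constants, and in some materials these differ by an order of magnitude \cite{ZN}. Such a disparity can change both the shape of defects and the way they are arranged. To examine this effect in a thin film, Golovaty, Sternberg and Venkatraman \cite{GSV} proposed the energy
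\begin{equation}\label{Eeps}
E_\varepsilon(u):=\frac12\int_\Omega\Big\{\varepsilon|\nabla u|^2+\frac1\varepsilon(|u|^2-1)^2+L(\dive u)^2\Big\},\qquad u:\Omega\subset\R^2\to\R^2 .
\end{equation}
On fields of bounded variation they identified its limit as $\varepsilon\to0$ to be
\begin{equation}\label{E0}
E_0(u):=\frac L2\int(\dive u)^2+\frac16\int_{J_u}|u_+-u_-|^3\,d\sh,\qquad |u|=1 .
\end{equation}
Here $J_u$ is the union of the walls across which $u$ jumps. A mismatch with the boundary data counts as a wall. The formal choice $L=\infty$ gives the line energy of the Aviles--Giga problem \cite{ADM,JK}. Related anisotropic models are studied in \cite{GNSV,BGLS}.

The basic test problem in \cite[Section 6]{GSV} is posed in $\Omega=(-T,T)\times(-H,H)$, with $u$ periodic in $x$ and with data $(\pm1,0)$ on $y=\pm H$. The authors ask whether the transition is one-dimensional, and whether a periodic structure emerges on a scale smaller than $T$. They show that for $L/H\ge2$ the best one-dimensional transition is a flat $180^\circ$ wall, with energy $4/3$ per unit length. They also construct a critical point with one vortex--antivortex pair per period. Numerical integration shows that it beats all one-dimensional fields when $L_0<L/H<L_1$, where $L_0\approx1.27$ and $L_1\approx2.14$. For larger $L$ their simulations show finer patterns. Their third conjecture states that for $L/H\ge L_1$ minimizers are two-dimensional, that the advantage over the flat wall disappears as $L\to\infty$, and that minimizers then converge to the flat wall at $y=0$.

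Patterns of this kind are known in micromagnetics as cross-tie walls. Alouges, Rivi\`ere and Serfaty \cite{ARS} proved that a cross-tie attains the optimal wall energy in a scale-invariant model, which cannot select a period. DeSimone, Kohn, M\"uller and Otto \cite{DKMO2} explained the period through the repulsion of N\'eel walls, taking the pattern as given. For the cubic wall energy, a cross-tie of any period costs exactly as much as the flat wall \cite{Kohn,GSV}; see \cite{IM} for the comparison of such profiles in other models. Periodicity of minimizers has been proved in certain scalar models, for instance in \cite{GM,DR}. We know of no earlier result that derives both the cross-tie and its period from minimization over arbitrary configurations.

Such a result is the content of Theorem \ref{main}. The mechanism is simple to describe. A cross-tie of period $p$ lowers its energy per unit length by $(\pi+4)p/(8L)$ by developing a small divergence. However, the fans issuing from its vortices must be straightened before they reach the boundary, and this costs $4p^2/(3H^2)$. The sum is smallest when $p=3(\pi+4)H^2/(64L)$. In Section \ref{s:main} we state the theorem and give the construction behind this computation. The rest of the paper shows that no other configuration does better.

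The lower bound rests on the Jin--Kohn entropy \cite{JK}. It writes the energy as that of the flat wall, plus a nonnegative \emph{excess} carried by the walls, plus a bulk term. In Section \ref{s:rigid} we study solutions of the eikonal equation with no excess. We show that their sources lie on a single horizontal line, and we bound the bulk gain sharply in terms of the gaps between the sources.

In Section \ref{s:gap} we find the sharp excess needed to close a gap. Far from the wall the problem resembles Burgers' equation, and the excess resembles the Jensen--Varadhan cost of non-entropic shocks \cite{Var}. We were guided by the description of such shocks in \cite{DDV} and by their relation to viscosity supersolutions, cf. \cite{LO}. Our proof is a calibration that depends on the stream function. To discard large angles we use a De Giorgi iteration, as in \cite{Sil}, driven by Serre's inequality \cite{Serre} for a tensor of entropies, as in \cite{SeSi}. In Section \ref{s:proof} we combine the two estimates by blowing up at a random point, following \cite{AM,SS}.

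We work with $E_0$ on the class of $BV$ fields used in \cite{GSV}. We do not prove that the infimum is attained in this class, and so our statements concern all almost minimizers. We also do not address minimizers of $E_\varepsilon$ or the regime of small $L$. The next section collects the notation and identities that we use.

\section{Preliminaries}

We extend competitors outside the strip by their boundary data. Thus $\sA$ denotes the class of $u\in BV_{loc}(\R^2;\Sph)$ that are $2T$-periodic in $x$, have $\dive u\in L^2_{loc}$, and equal $(\pm1,0)$ for $\pm y>H$. The integrals in \eqref{E0} are taken over one period $\Pi:=[-T,T)\times\R$. The quotient $E_0/2T$ is invariant under simultaneous scaling of lengths and of $L$, so we take $H=1$ in all proofs.

It is convenient to rotate $u$. With $n(\alpha):=(\sin\alpha,\cos\alpha)$ we write
\[
m:=(-u_2,u_1)=n(\alpha),\quad \alpha\in(-\pi,\pi],\qquad v:=\partial_xm_2-\partial_ym_1=\dive u .
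\]
Then $m=\pm e_2$ for $\pm y>1$.

Let $J$ be the jump set of $m$. At $\sh$-a.e. point of $J$ the traces can be written as $m_\pm=n(\gamma\pm\beta)$ with $0<\beta\le\pi/2$. Since $v$ has no singular part, the unit normal pointing to the $+$ side is $\tau n'(\gamma)$ with $\tau=\pm1$. We call the wall \emph{diverging} if $\tau=1$ and \emph{converging} if $\tau=-1$. The densities of the wall energy and of the excess are
\[
e:=\tfrac16|m_+-m_-|^3=\tfrac43\sin^3\beta,\qquad \xi:=e\,(1+\tau\cos2\gamma),
\]
and we set $\sE:=e\,\sh\llcorner J$ and $X:=\xi\,\sh\llcorner J$. Thus $\xi=2e\cos^2\gamma$ on diverging walls and $\xi=2e\sin^2\gamma$ on converging walls. The walls with no excess are the horizontal diverging ones and the vertical converging ones.

As in \cite{DKMO}, an \emph{entropy} is a $2\pi$-periodic map $\Phi$ with $\Phi'(\alpha)=\psi(\alpha)n(\alpha)$. We also write $\Phi(m)$ for $\Phi(\alpha)$. The $BV$ chain rule \cite[Theorem 3.96]{AFP} gives
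\begin{equation}\label{chain}
\dive\Phi(m)=-\psi(\alpha)\,v+q_\psi\,\sh\llcorner J,\qquad q_\psi=\tau\int_{-\beta}^\beta\psi(\gamma+t)\sin t\,dt .
\end{equation}
By mollification, this also holds when $\psi$ has a jump, at which it takes the mean of its two limits. Since $q_\psi=\tau\int_0^\beta(\psi(\gamma+t)-\psi(\gamma-t))\sin t\,dt$, we have
\begin{equation}\label{lip}
|q_\psi|\le C\operatorname{Lip}(\psi)\,e .
\end{equation}
We call an entropy \emph{symmetric} if $\psi$ is smooth, even and $\pi$-periodic. In that case $\psi(\gamma+t)-\psi(\gamma-t)$ vanishes for $\gamma\in\frac\pi2\Z$, and its derivative in $\gamma$ is $O(t)$. Hence
\begin{equation}\label{sym}
|q_\psi|\le C_\psi\, e\,|\sin2\gamma|\le C_\psi\sqrt{2e\xi}.
\end{equation}

The choice $\psi=-\sin2\alpha$ gives the Jin--Kohn entropy $\Sigma(m):=\frac23(-m_1^3,m_2^3)$, for which
\begin{equation}\label{JK}
\dive\Sigma(m)=v\sin2\alpha+\sE-X .
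\end{equation}
Integrating over $\Pi$, we obtain
\begin{equation}\label{identity}
E_0(u)-\tfrac43\cdot2T=X(\Pi)+\int_\Pi\Big(\frac L2v^2-v\sin2\alpha\Big)\ \ge\ X(\Pi)-\frac1{2L}\int_\Pi\sin^22\alpha .
\end{equation}

Finally we need approximate stream functions, and a way to locate the transition. Set
\[
h^+(x,y):=\int_y^\infty(1-m_2)\,dy',\qquad h^-(x,y):=\int_{-\infty}^y(1+m_2)\,dy',\qquad y_*(x):=-\frac12\int_{-H}^Hu_1\,dy .
\]
Then $h^\pm\ge0$ and $h^--h^+=2(y-y_*)$. With $V(x):=\int|v|\,dy$ we have
\begin{equation}\label{stream}
\partial_yh^+=m_2-1,\qquad |\partial_xh^+-m_1|\le V,\qquad |y_*'|\le V .
\end{equation}
In particular these functions are continuous. The thickness of the transition is measured by
\[
D(x):=h^+(x,y_*(x))=h^-(x,y_*(x))\in[0,2].
\]
Since $\sin^22\alpha\le8(1-|m_2|)$, we have
\begin{equation}\label{GD}
\int\sin^22\alpha(x,y)\,dy\le16D(x).
\end{equation}

\section{The main result and a cross-tie construction}\label{s:main}

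We first describe the limiting pattern. With $d=\dist(x,\Z)$, let
\[
W(x,y):=\begin{cases}\sqrt{d^2+y^2}&\mbox{if }|y|\ge d,\\ (d+|y|)/\sqrt2&\mbox{if }|y|\le d,\end{cases}
\qquad\qquad U:=(\partial_yW,-\partial_xW).
\]
The field $U$ is the cross-tie of \cite{ARS,GSV} with period one. It has vortices at the integer points of the $x$-axis and antivortices halfway between them. Its walls are the $x$-axis and the vertical lines through the antivortices. We also set
\[
K:=2+\frac\pi2,\qquad p_*:=\frac{3K}{32}=\frac{3(\pi+4)}{64},\qquad c_*:=\frac43p_*^2=\frac{3(\pi+4)^2}{1024}.
\]

\begin{thm}\label{main}
Fix $H$ and let $L\to\infty$. Let $T$ be fixed or, more generally, let $T=T(L)$ satisfy $TL\to\infty$.

\noindent(i) One has
\begin{equation}\label{expansion}
\frac1{2T}\inf_{\sA}E_0=\frac43-c_*\frac{H^2}{L^2}+o(L^{-2}).
\end{equation}

\noindent(ii) Let $u_L\in\sA$ be any family for which $E_0(u_L)/2T$ has the expansion \eqref{expansion}, and put $p_L:=p_*H^2/L$. Then for all $R,\delta>0$, the proportion of points $x_0\in(-T,T)$ at which
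\[
|y_*(x_0)|+\min_{s\in\R}\int_{B_R}\big|u_L\big(x_0+p_Lx,\;y_*(x_0)+p_Ly\big)-U(x+s,y)\big|\,dx\,dy>\delta
\]
tends to zero.
\end{thm}

\begin{cor}\label{conj}
For all $T>0$ and $L/H\ge2$, the infimum of $E_0$ over $\sA$ is strictly smaller than the least one-dimensional energy $8T/3$. For fixed $T$ and $H$, the difference tends to zero as $L\to\infty$, and every family as in Theorem \ref{main}(ii) converges strongly in $H_{\dive}(\Omega)$ to $(\sgn y,0)$.
\end{cor}

Both results are proved in Section \ref{s:proof}. The upper bounds come from the following construction.

\begin{prop}\label{upper}
Let $H=1$ and $L\ge2$, and let $p=2T/N$ be sufficiently small, with $N\in\mathbb N$. There is a $p$-periodic $u\in\sA$ with
\[
\frac{E_0(u)}{2T}\le\frac43+\frac43p^2-\Big(\frac K4-o(1)\Big)\frac pL ,
\]
where $o(1)\to0$ as $p\to0$, uniformly in $L$.
\end{prop}

\begin{proof}
Let $a=p/2$ and $\gamma=\arctan a$. On the quarter cell $\omega=(0,a)\times(0,1)$ use polar coordinates $(x,y)=\varrho\,n(\varphi)$, and put
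\[
\alpha_1:=\varphi-\frac{\varrho\sin2\varphi}{2L},\qquad \alpha_2:=\frac\pi4-\frac{x+y}{\sqrt2L},\qquad
\alpha:=\begin{cases}0&\mbox{if }\varphi<\gamma,\\ \max\{2\gamma,\min\{\alpha_1,\alpha_2\}\}&\mbox{if }\varphi>\gamma.\end{cases}
\]
Extend $m=n(\alpha)$ by reflecting it across $y=0$ and across the lines $x\in a\Z$. Since $\alpha=0$ along the left and top sides of $\omega$, no wall is created there. Since $0\le\alpha\le\pi/2$, the walls created on $y=0$ and $x=a$ have no excess.

The only wall inside $\omega$ is the diagonal $\varphi=\gamma$. It has traces $n(0)$ and $n(2\gamma)$, so it is admissible and diverging. Its excess is $\frac83\sin^3\gamma\cos\gamma\le\frac83a^3$. The four diagonals of a period therefore contribute at most $\frac43p^3$.

Off the walls, $v=-n(\alpha)\cdot\nabla\alpha$. This vanishes where $\alpha\in\{0,2\gamma\}$. Where $\alpha=\alpha_1$, we have with $\kappa=\varrho\sin2\varphi/(2L)$ that
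\[
v=\frac{\cos\kappa\,\sin2\varphi}{2L}+\Big(\frac1\varrho-\frac{\cos2\varphi}L\Big)\sin\kappa .
\]
Where $\alpha=\alpha_2$, we have $Lv=(\sin\alpha+\cos\alpha)/\sqrt2$, and $\varphi$ is bounded below by a positive constant. In particular $v$ is bounded and $u\in\sA$.

Now rescale $(x,y)$ by $a$ and let $a\to0$. Then $\alpha\to\alpha_0:=\min\{\varphi,\pi/4\}$ and $Lv\to\sin2\alpha_0$ almost everywhere. Moreover $L\,|\frac L2v^2-v\sin2\alpha|\le C\varphi^2$, which is integrable on $(0,1)\times(0,\infty)$. Since $\int_0^\infty\sin^22\alpha_0\,dy=Kx$, dominated convergence gives
\[
4\int_\omega\Big(\frac L2v^2-v\sin2\alpha\Big)=-(K+o(1))\frac{a^2}L=-\Big(\frac K4+o(1)\Big)\frac{p^2}L .
\]
The claim follows from the equality in \eqref{identity}.
\end{proof}

\section{Rigidity of eikonal solutions with no excess}\label{s:rigid}

In this section we study the fields that will arise as blow-up limits. They are not assumed to have bounded variation.

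\begin{prop}\label{rigid}
Let $w$ be Lipschitz on $\R^2$, with $w\ge|y|$ and $m=\nabla w=n(\alpha)$ a.e. Assume that $\dive\Sigma(m)\ge0$ and that $\dive\Phi(m)=0$ for every symmetric entropy. Assume also that both sets
\[
S^\pm:=\{x:\ w(x,y)=\pm y\mbox{ for some }y\}
\]
are nonempty. Then $S^+=S^-=S:=\{x:w(x,0)=0\}$, and
\begin{equation}\label{gain}
\int_\R\sin^22\alpha(x,y)\,dy\le2K\dist(x,S)\quad\mbox{for a.e. }x .
\end{equation}
If $S=x_0+p\Z$ and equality holds a.e. in \eqref{gain}, then $w(x,y)=pW\big((x-x_0)/p,\,y/p\big)$.
\end{prop}

\begin{proof}
\step{1.} Let $\psi$ run through even mollifications of $\delta_0+\delta_\pi$. Up to constants, the corresponding symmetric entropies converge boundedly and pointwise to $(0,\frac12\sgn m_1)$, where $\sgn0=0$. Hence $\partial_y\sgn m_1=0$. Arguing in the same way with $\delta_{\pi/2}+\delta_{-\pi/2}$, we find
\[
\sgn m_1=s(x),\qquad \sgn m_2=\sigma(y)\qquad\mbox{a.e.},
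\]
for functions $s,\sigma$ with values in $\{-1,0,1\}$. Define
\[
F_1(x):=\int e^{-|y|}m_1^3\,dy,\qquad F_2(y):=\int e^{-|x|}m_2^3\,dx .
\]
Then $\sgn F_1=s$ and $|F_1|=\int e^{-|y|}|m_1|^3dy$, and similarly for $F_2$. The inequality $\dive\Sigma(m)\ge0$ gives $F_1'\le2$ and $F_2'\ge-2$. So both functions have one-sided limits everywhere, $F_1$ jumps only downward, and $F_2$ jumps only upward.

It follows that, up to null sets, $\{s=1\}$ is the open set $\{F_1(x+)>0\}$ and $\{s=-1\}$ is the open set $\{F_1(x-)<0\}$. We have $F_1(x+)=0$ at a finite left endpoint of a component of the first set, and $F_1(x-)=0$ at a finite right endpoint of a component of the second. Likewise, a one-sided limit of $F_2$ vanishes at a finite upper endpoint of a component of $\{\sigma=1\}$, and at a finite lower endpoint of a component of $\{\sigma=-1\}$.

If a one-sided limit of $F_1$ vanishes at $x_1$, then $m_1(x_j,\cdot)\to0$ in $L^1_{loc}$ along a sequence of generic points $x_j\to x_1$. By continuity of $w$ we obtain the first of the following statements, and the second is analogous.
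\begin{itemize}
\item[(V)] If $F_1(x_1+)=0$ or $F_1(x_1-)=0$, then $|\sigma|=1$ a.e. and $\partial_yw(x_1,\cdot)=\sigma$.
\item[(H)] If $F_2(y_1+)=0$ or $F_2(y_1-)=0$, then $|s|=1$ a.e. and $\partial_xw(\cdot,y_1)=s$.
\end{itemize}

\step{2.} We claim that $\sigma(y)=\sgn(y-y_0)$ for some $y_0\in\R$. Suppose that a one-sided limit of $F_2$ vanishes at some $y_1$, so that (H) applies. If $s$ were nonincreasing, then $w(\cdot,y_1)$ would be unbounded below. So either $\{s=1\}$ has a component with a finite left endpoint, or $\{s=-1\}$ has a component with a finite right endpoint. By symmetry assume the former, and call the endpoint $x_1$.

Then (V) applies at $x_1$, and $w(x_1+t,y_1)=w(x_1,y_1)+t$ for some $t>0$. Since $w$ is $1$-Lipschitz,
\[
w(x_1,y)\ge w(x_1,y_1)+t-\sqrt{t^2+(y-y_1)^2}\ge w(x_1,y_1)-\frac{(y-y_1)^2}{2t}.
\]
By (V), $\sigma$ can therefore be neither $1$ on an interval with upper endpoint $y_1$, nor $-1$ on an interval with lower endpoint $y_1$. Also $|\sigma|=1$ a.e.

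In view of Step 1, this shows that every component of $\{\sigma=1\}$ is unbounded above, that every component of $\{\sigma=-1\}$ is unbounded below, and that $\{\sigma=0\}$ is null. Since $w\ge|y|$, the function $\sigma$ is not constant. This proves the claim.

\step{3.} Let $x_1\in S^+$. Then $w(x_1,y)=y$ for all large $y$, so $x_1$ minimizes $w(\cdot,y)$ for these $y$. Hence $s$ cannot equal $1$ on an interval with right endpoint $x_1$, nor $-1$ on an interval with left endpoint $x_1$. Thus $F_1(x_1-)\le0\le F_1(x_1+)$, and both limits vanish. By (V),
\[
w(x_1,y)=y_0+|y-y_0|.
\]
Since $w\ge-y$, we get $y_0\ge0$. A point of $S^-$ gives $y_0\le0$ in the same way. So $y_0=0$ and $S^+=S^-=S$.

\step{4.} Fix $b\in(0,\pi/4)$ such that $\{|m_1|=\sin b\}$ is null. This excludes only countably many values. Let $\psi$ approximate $(\delta_b+\delta_{-b}+\delta_{\pi-b}+\delta_{\pi+b})/\sin b$. The limiting entropy is divergence-free, so it equals $(-\partial_yz,\partial_xz)$ for a Lipschitz function $z$ with
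\[
\nabla z=\begin{cases}(0,\sgn m_2)&\mbox{where }|m_1|<\sin b,\\ (\cot b\,\sgn m_1,0)&\mbox{where }|m_1|>\sin b.\end{cases}
\]
Given $x$, let $x_1$ be a nearest point of $S$. Since $F_1(x_1\pm)=0$, we have $z(x_1,Y)-z(x_1,0)=Y$ for all $Y>0$. Hence, for a.e. $x$,
\[
\big|\{y\in(0,Y):|m_1|>\sin b\}\big|=\big[z(x,0)-z(x_1,0)\big]+\big[z(x_1,Y)-z(x,Y)\big].
\]
The first bracket is at most $|x-x_1|\cot b$. Since $\int_0^\infty(1-m_2)\,dy\le w(x,0)$, the set $\{y>0,\ |m_1|>\sin b\}$ has finite area over each bounded interval. So the second bracket tends to zero along a sequence $Y\to\infty$. Treating $y<0$ in the same way, we obtain
\begin{equation}\label{weaktype}
\big|\{y:\ \pm y>0,\ |m_1(x,y)|>\sin b\}\big|\le\dist(x,S)\cot b .
\end{equation}
Now observe that
\[
\sin^22\alpha\le\int_0^{\pi/4}\mathbf 1_{\{|m_1|>\sin b\}}\,d(\sin^22b),\qquad \int_0^{\pi/4}\cot b\;d(\sin^22b)=K,
\]
and that the first inequality is strict when $|m_1|>1/\sqrt2$. Together with \eqref{weaktype}, this proves \eqref{gain}.

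\step{5.} For the case of equality we may take $S=\Z$. Then $|m_1|\le1/\sqrt2$ a.e., and equality holds in \eqref{weaktype} for a.e. $x$ and $b$. So on almost every vertical half-line $\{y>0\}$, the functions $1-\partial_yw$ and $1-\partial_yW$ have the same distribution. The second one is nonincreasing in $y$.

Since $y\le w\le\sqrt{\dist(x,S)^2+y^2}$, we have $w-y=\int_y^\infty(1-\partial_yw)$, and the same holds for $W$. Therefore $w=W$ on the axis and $w\ge W$ above it. Every point is joined to the axis by a segment along which $W$ grows at unit rate, so the Lipschitz bound gives $w\le W$. The lower half-plane is treated in the same way.
\end{proof}

\section{The cost of a gap between two sources}\label{s:gap}

We return to $BV$ fields with $v\in L^2$. For an angle $a$, let $J_a$ denote the part of $J$ on which at least one trace satisfies $|\alpha|>a$. Our first lemma says that large angles, if they are rare, are controlled by the excess. We use the following case of \cite[Theorem 2.3]{Serre}. If $A$ is a bounded, compactly supported field of positive semidefinite symmetric $2\times2$ matrices, and its row-wise divergence is a finite measure, then
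\begin{equation}\label{serre}
\int_{\R^2}\det A\le\frac1{4\pi}\big(|\operatorname{Div}A|(\R^2)\big)^2 .
\end{equation}

\begin{lemma}\label{degiorgi}
There are constants $\eta_0,C>0$ with the following property. Let $Q_0=(-2,2)\times(\frac12,\infty)$ and $Q_*=(-1,1)\times(1,\infty)$. Suppose that $m=e_2$ for large $y$, and that
\[
|Q_0\cap\{|\alpha|>\pi/8\}|\le\eta_0,\qquad X(Q_0)+\int_{Q_0}v^2\le\eta\le\eta_0 .
\]
Then $|Q_*\cap\{|\alpha|>\pi/4\}|\le C\eta^2$ and $\sE(Q_*\cap J_{\pi/4})\le C\eta$.
\end{lemma}

\begin{proof}
Let $\pi/8\le a<a+3\delta\le\pi/4$. Let $Q''\subset Q'\subset Q\subset Q_0$ be half-strips, where $Q'$ is obtained from $Q$, and $Q''$ from $Q'$, by moving the three sides inward by $\delta$. Write $N(a,Q):=|Q\cap\{|\alpha|>a\}|$.

\step{(a)} Choose an odd function $\psi$ such that
\[
\psi=0\mbox{ on }[0,a],\qquad \psi\le0\mbox{ on }[a,a+\delta],\qquad \psi=-\sin2\alpha\mbox{ on }[a+\delta,\pi],\qquad \int_0^\pi\psi\sin\alpha\,d\alpha=0 .
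\]
The last condition reads $\int_a^{a+\delta}|\psi|\sin\alpha\,d\alpha=\frac23\sin^3(a+\delta)$. We can arrange that $|\psi|\le C/\delta$ and $\operatorname{Lip}(\psi)\le C/\delta^2$. Then $\Phi(\alpha):=\int_0^\alpha\psi n$ is an entropy with $|\Phi|\le C$. It vanishes for $|\alpha|\le a$, and $\Phi-\Sigma$ is constant on the arc $|\alpha|\ge a+\delta$. We claim that
\begin{equation}\label{mid}
q_\psi+C\delta^{-2}\xi\ge c\,e\,\mathbf 1_{J_{a+\delta}}\quad\mbox{on }J .
\end{equation}

If both traces satisfy $|\alpha|\ge a+\delta$, then $q_\psi=e-\xi$ and \eqref{mid} holds. So assume that some trace has $|\alpha|<a+\delta$, and fix a small constant $\theta_0\le\pi/16$. Suppose that $\tau=-1$ and $\dist(\gamma,\pi\Z)\ge\theta_0$, or that $\tau=1$ and $\dist(\gamma,\frac\pi2+\pi\Z)\ge\theta_0$. Then $\xi\ge ce$, and \eqref{mid} follows from \eqref{lip}. Up to reflection, two cases remain, and in both we use
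\[
q_\psi=\tau\int_{\gamma-\beta}^{\gamma+\beta}\psi(t)\sin(t-\gamma)\,dt .
\]

In the first case $\tau=-1$ and $|\gamma|<\theta_0$. The interval of integration lies in $(-\pi/2,\pi/2)$, where $\psi(t)\sin(t-\gamma)\le0$. So $q_\psi\ge0$. On $J_{a+\delta}$ the interval contains one of the arcs $\pm(a,a+\delta)$, and then $q_\psi\ge c$.

In the second case $\tau=1$ and $|\gamma-\pi/2|<\theta_0$. Then $-\theta_0<\gamma-\beta<a+\delta$ and $\pi/2<\gamma+\beta<\pi+\theta_0$. The part of the integral with $t<a+\delta$ is nonnegative. Since $\sin2t\cos t\ge0$ on $(0,\pi)$, the remaining part is at least $\int_{\pi/4}^{\pi/2}\sin2t\cos t\,dt-C\theta_0\ge c$. This proves \eqref{mid}.

We now test \eqref{chain} with a cutoff between $Q'$ and $Q$. Both $\psi$ and $\Phi$ vanish for $|\alpha|\le a$, so \eqref{mid} gives
\begin{equation}\label{cacc}
\sE(Q'\cap J_{a+\delta})\le C\delta^{-2}\big(\eta+N(a,Q)\big).
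\end{equation}

\step{(b)} Let $0\le\zeta\le1$ be supported in $[a+\delta,\pi-a-\delta]$ and equal to $1$ on $[a+2\delta,\pi-a-2\delta]$, with $\operatorname{Lip}(\zeta)\le C/\delta$. For $\alpha\in[0,2\pi]$ define
\[
A(\alpha):=\int_{\alpha-\pi}^{\alpha}\zeta(t)\,n(t)\otimes n(t)\,dt .
\]
Then $A'(\alpha)=(\zeta(\alpha)-\zeta(\alpha-\pi))\,n(\alpha)\otimes n(\alpha)$, so each row of $A$ is an entropy. Viewed as a function on the circle, $A$ is positive semidefinite, vanishes for $|\alpha|\le a+\delta$, and satisfies $\det A\ge c\delta^4$ for $|\alpha|\ge a+3\delta$. In particular its rows have no production on $J\setminus J_{a+\delta}$.

Apply \eqref{serre} to $A(m)$ multiplied by a cutoff between $Q''$ and $Q'$. Using \eqref{chain}, \eqref{lip} and \eqref{cacc}, we find
\begin{equation}\label{iter}
N(a+3\delta,Q'')\le C\delta^{-10}\big(\eta+N(a,Q)\big)^2 .
\end{equation}

\step{(c)} Starting from $a=\pi/8$ and $Q=Q_0$, iterate \eqref{iter} with $\delta_j=2^{-j}/100$. The resulting areas $N_j$ are nonincreasing and satisfy $N_{j+1}\le C^{j+1}(\eta+N_j)^2$. We may assume $\eta>0$. If $N_j>\eta$ for all $j$, then $N_{j+1}\le4C^{j+1}N_j^2$. For small $\eta_0$ this forces $N_j\to0$, a contradiction. So $N\le\eta$ for the limiting angle and half-strip. One more application of \eqref{cacc} and \eqref{iter}, with $\delta=1/100$, completes the proof.
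\end{proof}

We can now prove the sharp bound. Its hypothesis says that there is no source over an interval of length $(b-a)r$.

\begin{lemma}\label{cone}
Fix $a<b$ and $Y,c_0>0$. For a sequence $r\to0$, consider fields $m$ on $G=(ra,rb)\times(y_0,\infty)$, where $0\le y_0\to0$. Assume that $m=e_2$ for $y$ near and above $Y$, that $h^+(x,y_0)\ge c_0r$ on $(ra,rb)$, and that
\[
X(G)=O(r^3),\qquad\int_Gv^2=o(r^3),\qquad |G\cap\{|\alpha|>\pi/4\}|=o(r^4),\qquad\sE(G\cap J_{\pi/4})=o(r^2).
\]
Then
\[
\liminf_{r\to0}\ r^{-3}X(G)\ge\frac{2(b-a)^3}{3Y^2}.
\]
\end{lemma}

\begin{proof}
Write $h=h^+$ and $B=G\cap\{|\alpha|>\pi/4\}$, and let $V(x)=\int_{y_0}^Y|v|\,dy$. The Cauchy--Schwarz inequality gives $\int_{ra}^{rb}V\,dx=o(r^2)$.

\step{(a)} For small $\theta$, let $\psi_\theta(\alpha)=\sgn(\alpha-\theta)$ for $|\alpha|\le\pi/4$. Extend $\psi_\theta$ to the circle so that $\int\psi_\theta n=0$, and so that it is bounded and Lipschitz away from $\theta$, uniformly in $\theta$. The entropy $\Phi_\theta(\alpha):=\int_\theta^\alpha\psi_\theta n$ satisfies
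\begin{equation}\label{Phitheta}
\Phi_\theta(\alpha)=\sgn(\alpha-\theta)\,\big(\cos\theta-\cos\alpha,\ \sin\alpha-\sin\theta\big)\quad\mbox{for }|\alpha|\le\pi/4 .
\end{equation}
In this range $\Phi_\theta(m)$ is orthogonal to $n(\theta)-m$. For all $m$, its first component satisfies $|\Phi_{\theta,1}(m)|\le C(\theta^2+1-m_2)$.

Let $q_\theta$ be the production density of $\Phi_\theta$. On $J_{\pi/4}$ we have $|q_\theta|\le Ce$, because there either $\beta\ge\pi/16$ or the arc between the traces avoids $\theta$. On the rest of $J$,
\[
q_\theta=2\tau\big(\cos(\theta-\gamma)-\cos\beta\big)_+ .
\]
We claim that, uniformly on $J\setminus J_{\pi/4}$,
\begin{equation}\label{births}
\int_{|\theta|\le Cr}(q_\theta)_+\,d\theta\le\big(\tfrac12+o(1)\big)\,\xi .
\end{equation}
The left side vanishes unless $\tau=1$ and $|\gamma|\le\beta+Cr$. If $\beta\le\sqrt r$, it is at most $4(\sin\beta-\beta\cos\beta)=(1+o(1))e$, while $\xi=(2+o(1))e$. If $\beta>\sqrt r$, it is at most $Cr\beta^2\le C\sqrt r\,e$, while $\xi\ge e$ because $|\gamma|\le\pi/4$. This proves \eqref{births}.

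\step{(b)} Fix a small $\kappa>0$. Constants may now depend on $\kappa$. Let $g\ge0$ be smooth and supported in $(0,\kappa^2r^2)$, with $\int g=1$, $g\le Cr^{-2}$ and $\int|g'|\le Cr^{-2}$. For $\kappa r<\theta<(b-a)r/Y$ set
\[
\varrho_\theta:=Y\tan\frac\theta2+\frac{\kappa^2r^2}{\sin\theta},\qquad I_\theta:=(ra+\varrho_\theta,\ rb-\varrho_\theta).
\]
For $x_0\in I_\theta$ we compare $h$ with a cone through the function
\[
f(x,y):=\kappa^2r^2+(1-\cos\theta)(Y-y)-|x-x_0|\sin\theta-h(x,y).
\]
At points of $G$ with $y\le Y$ and $f>0$, we have $|x-x_0|<\varrho_\theta$ and $h\le Cr^2$. Define
\[
Z:=g(f)\,\Phi_{\pm\theta}(m)\quad\mbox{for }\pm(x_0-x)>0 .
\]
This is a $BV$ field, since $f$ is continuous and belongs to $W^{1,1}$. It vanishes near the lateral sides of $G$. It also vanishes near $y=y_0$, because $h\ge c_0r$ there.

On $y=Y$ we have $h=0$ and $m=e_2$. By \eqref{Phitheta}, the flux of $Z$ through this line is
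\[
\int g\big(\kappa^2r^2-|x-x_0|\sin\theta\big)\sin\theta\,dx=2 .
\]
The divergence theorem thus gives, for a.e. $x_0$,
\begin{equation}\label{calib}
2=\int_Jg(f)\,q_{\pm\theta}\,d\sh-\int g(f)\,\psi_{\pm\theta}\,v+\int g'(f)\,\nabla f\cdot\Phi_{\pm\theta}(m)+\int_{x=x_0}g(f)\big(\Phi_{-\theta,1}-\Phi_{\theta,1}\big)(m)\,dy ,
\end{equation}
where all integrals are restricted to $G\cap\{y<Y\}$.

\step{(c)} We integrate \eqref{calib} with respect to $\sin\theta\,dx_0\,d\theta$. At a fixed point $(x,y)$, the function $f$ is affine in $x_0$ on each side of $x$. Hence
\[
\int_{\pm(x_0-x)>0}g(f)\sin\theta\,dx_0\le1,\qquad\int|g'(f)|\sin\theta\,dx_0\le Cr^{-2}.
\]
We consider the four terms on the right in turn.

By \eqref{births}, the first term contributes at most
\[
\big(\tfrac12+o(1)\big)X(G)+Cr\,\sE(G\cap J_{\pi/4})=\tfrac12X(G)+o(r^3).
\]
The second term contributes at most $Cr\int V\,dx=o(r^3)$.

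For the third term, \eqref{stream} gives $\nabla f=n(\pm\theta)-m+O(V)e_1$. The vector $n(\pm\theta)-m$ is orthogonal to $\Phi_{\pm\theta}(m)$ outside $B$, so it contributes at most $Cr^{-1}|B|=o(r^3)$. The remainder contributes at most
\[
Cr^{-1}\int V(x)\int_{\{y<Y:\ h\le Cr^2\}}(r^2+1-m_2)\,dy\,dx\le Cr\int V\,dx=o(r^3).
\]
Here we used that $h\ge0$ and $1-m_2=-\partial_yh\ge0$.

In the fourth term, \eqref{Phitheta} shows that outside $B$
\[
\Phi_{-\theta,1}-\Phi_{\theta,1}=2(\cos\theta-\cos\alpha)\mathbf 1_{\{|\alpha|<\theta\}}\le0 .
\]
So this term contributes at most $C|B|=o(r^4)$.

Altogether $X(G)\ge4\int|I_\theta|\sin\theta\,d\theta-o(r^3)$, where $|I_\theta|\ge(b-a-2\kappa)r-Y\theta-o(r)$. Letting $r\to0$ and then $\kappa\to0$, we obtain
\[
\liminf_{r\to0}r^{-3}X(G)\ge4\int_0^{(b-a)/Y}\theta\,(b-a-Y\theta)\,d\theta=\frac{2(b-a)^3}{3Y^2}.\qedhere
\]
\end{proof}

\section{Compactness and the proof of Theorem \ref{main}}\label{s:proof}

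For an admissible field we define a periodic measure on $\R$ by
\[
\mu(I):=X(I\times\R)+\frac L4\int_{I\times\R}v^2 .
\]
Consider a sequence of admissible fields with $L_k\to\infty$ and arbitrary periods $2T_k$. Given points $x_k$ and scales $r_k\in(0,2]$, set
\begin{gather*}
\hat m_k(x,y):=m_k\big(x_k+r_kx,\ y_*(x_k)+r_ky\big),\qquad \hat D_k(x):=r_k^{-1}D(x_k+r_kx),\\
\hat\mu_k(I):=r_k^{-3}\mu(x_k+r_kI),\qquad\hat X_k(I):=r_k^{-3}X\big((x_k+r_kI)\times\R\big),\qquad \hat G_k(x):=\int\sin^22\hat\alpha_k\,dy .
\end{gather*}

\begin{prop}\label{blowup}
Assume that for some $M\ge0$ and all $R\ge1$,
\begin{equation}\label{hyp}
\limsup_k\hat\mu_k\big((-R,R)\big)\le MR,\qquad\limsup_k\sup_{|x|\le R}\hat D_k\le\omega(R)<\infty,
\end{equation}
where $\omega(R)=o(R)$ as $R\to\infty$. Assume also that $r_k\to0$ or $M=0$. Then there is a function $w$ satisfying the hypotheses of Proposition \ref{rigid} such that, along a subsequence:
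\begin{itemize}
\item $\hat m_k\to\nabla w$ in $L^1_{loc}$, and $\hat D_k\to w(\cdot,0)$ locally uniformly;
\item $\hat G_k\to\hat G$ in $L^1_{loc}$, where $\hat G$ is the left side of \eqref{gain};
\item $\hat X_k$ converges vaguely to a measure $\hat X$, and $y_*(x_k)$ converges to some $\bar y$.
\end{itemize}
Every component $(a,b)$ of $\R\setminus S$ is bounded and satisfies
\begin{equation}\label{gapcost}
\hat X\big((a,b)\big)\ge\frac23\Lambda\,(b-a)^3,\qquad\Lambda:=\frac1{(1-\bar y)^2}+\frac1{(1+\bar y)^2}.
\end{equation}
\end{prop}

\begin{proof}
\step{(a)} The excess of $\hat m_k$ over a bounded interval $I$ is $r_k^2\hat X_k(I)$, and the integral of the square of its curl is at most $4r_k^3\hat\mu_k(I)/L_k$. Both tend to zero. By \eqref{JK}, the wall energy of $\hat m_k$ is locally bounded. By \eqref{lip}, so is the production of every smooth entropy.

Strong compactness now follows by the standard argument of \cite{ADM,DKMO}. Indeed, Murat's lemma and the div--curl lemma apply to $\Sigma$ and to the entropy $\widetilde\Sigma$ with $\psi=\cos2\alpha$. For two states $n(\gamma\pm\beta)$, the determinant of the increments of $\Sigma$ and $\widetilde\Sigma$ equals, up to a fixed sign, $\frac43\sin^3\beta\,(2\sin\beta-\frac43\sin^3\beta)>0$. So the Young measure is a Dirac mass, and $\hat m_k\to m$ in $L^1_{loc}$. By \eqref{sym} and \eqref{JK}, the limit satisfies $\dive\Phi(m)=0$ for symmetric entropies and $\dive\Sigma(m)\ge0$.

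Let $\hat h^\pm_k$ be the functions $h^\pm$ associated with $\hat m_k$. We have
\[
\int_IV(x_k+r_kx)^2dx\le8r_k^2\hat\mu_k(I)/L_k\to0 .
\]
Hence \eqref{stream} shows that $\hat h_k^\pm\to w\mp y$ and $\hat D_k\to w(\cdot,0)$ locally uniformly, for a function $w$ with $\nabla w=m$. In particular $w\ge|y|$.

\step{(b)} If $r_k$ does not tend to zero, we may assume that it is bounded below. Then $w=|y|$ for large $|y|$, and $S^\pm=\R$.

Suppose now that $r_k\to0$, and let $[a,b]$ be disjoint from $S^+$. Measure $y$ from the height $y_*(x_k)$, and apply Lemma \ref{degiorgi} to $m_k$ at the scale $Rr_k$, with $R>|a|+|b|$. In these units the area of $Q_0\cap\{|\alpha|>\pi/8\}$ is at most
\[
CR^{-2}\int_{-2R}^{2R}\hat h_k^+(x,0)\,dx\le C\,\frac{\omega(2R)}R+o(1).
\]
This is less than $\eta_0$ if $R$ is fixed large enough. Moreover we can take $\eta=O(r_k^2)$. In the original units, the region above $x_k+r_k(a,b)$ and above the height $y_0=Rr_k$ therefore satisfies
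\[
|\{|\alpha|>\pi/4\}|=O(r_k^6),\qquad\sE(J_{\pi/4})=O(r_k^3).
\]
Since $w(\cdot,R)-R$ has a positive minimum on $[a,b]$, we also have $h^+\ge c_0r_k$ on its lower side.

Thus Lemma \ref{cone} applies for every $Y>1-\bar y$. It shows that the excess located above the height $y_*(x_k)$ contributes at least $\frac23(b-a)^3(1-\bar y)^{-2}$ to $\hat X([a,b])$. By reflection, the analogous statement holds below that height for intervals disjoint from $S^-$.

Since $\hat X$ grows at most linearly, neither $S^+$ nor $S^-$ can avoid a half-line. So Proposition \ref{rigid} applies and $S^+=S^-=S$. Adding the upper and lower contributions, and exhausting a gap by compact intervals, we obtain \eqref{gapcost}.

\step{(c)} The part of $\hat G_k(x)$ coming from $|y|>R$ is at most $8\big(\hat h_k^+(x,R)+\hat h_k^-(x,-R)\big)$. As $k\to\infty$ this bound converges locally uniformly to a limit not exceeding
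\[
16\big(\sqrt{\dist(x,S)^2+R^2}-R\big),
\]
which tends to zero as $R\to\infty$. Hence $\hat G_k\to\hat G$ in $L^1_{loc}$.
\end{proof}

The same proposition yields the a priori bounds that we need. We use the maximal function $\mu^*(x):=\sup_{\rho>0}\rho^{-1}\mu((x-\rho,x+\rho))$, and we write $\langle\cdot\rangle$ for the mean per unit length over a period.

\begin{lemma}\label{apriori}
There is a constant $C$ such that the following hold whenever $L\ge C$ and $u\in\sA$.
\begin{itemize}
\item[(i)] $D^2\le C\mu^*$ everywhere.
\item[(ii)] If $\mu^*(x_0)\le ML^{-2}$, then $D(x)\le C_ML^{-1}(1+L|x-x_0|)^{1/3}$ for all $x$.
\item[(iii)] If $E_0(u)\le8T/3$, then $\langle\mu\rangle\le CL^{-2}$. Moreover, for every $\lambda>0$, the sets $\{L^2\mu^*>\lambda^2\}$ and $\{LD>\lambda\}$ each occupy a proportion at most $C\lambda^{-2}$ of a period.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that there is a constant $C_0$ with the following property. If $L\ge C_0$, $r=D(x')>0$ and $D\le2r$ on $I=(x'-C_0r,x'+C_0r)$, then $\mu(I)\ge r^3/C_0$. Otherwise we obtain a sequence satisfying \eqref{hyp} with $M=0$, $\omega=2$ and $\hat D_k(0)=1$. Then $\hat X=0$, so \eqref{gapcost} forces $S=\R$. This contradicts $w(0,0)=1$.

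Now take any $x$ with $D(x)>0$. If $D$ exceeds $2D(x)$ at some point within distance $C_0D(x)$, move to that point and repeat. Since $D$ is bounded, the process stops at a point $x'$ to which the claim applies, with $r=D(x')\ge D(x)$ and $|x'-x|\le C_0r$. Thus
\[
\mu\big((x-2C_0r,x+2C_0r)\big)\ge r^3/C_0\quad\mbox{for some }r\ge D(x).
\]
This proves (i). Under the hypothesis of (ii) it gives $r^3\le CML^{-2}(|x-x_0|+r)$, and (ii) follows.

The weak type $(1,1)$ inequality for $\mu^*$ and (i) show that $\{D>t\}$ occupies a proportion at most $C\langle\mu\rangle/t^2$ of a period. Hence $\langle D\rangle\le C\langle\mu\rangle^{1/2}$. Next, $\frac L2v^2-v\sin2\alpha\ge\frac L4v^2-\frac1L\sin^22\alpha$. If $E_0(u)\le8T/3$, then \eqref{identity} and \eqref{GD} therefore give $\langle\mu\rangle\le16\langle D\rangle/L$. These two inequalities imply (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
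Since $TL\to\infty$, we can apply Proposition \ref{upper} with $p=(p_*+o(1))/L$. This gives the upper bound in \eqref{expansion}. For the remaining assertions, take $L_k\to\infty$ and $u_k\in\sA$ with $E_0(u_k)\le8T_k/3$.

\step{1.} Let $r_k=1/L_k$, choose $x_k$ uniformly at random in $(-T_k,T_k)$, and put $M_k=L_k^2\mu^*(x_k)$. Consider the random elements
\[
\big(\hat m_k,\ \hat D_k,\ \hat X_k,\ y_*(x_k),\ M_k,\ x_k/T_k\big),
\]
with the topologies of Proposition \ref{blowup}. By Lemma \ref{apriori}(iii), we have $M_k\le M$ with probability at least $1-C/M$. By Lemma \ref{apriori}(ii), every sequence of base points with bounded $M_k$ satisfies \eqref{hyp}, and so has a convergent subsequence.

It follows that the laws of these elements are tight. Indeed, choose for each $k$ a compact set of values with $M_k\le M$ and probability at least $1-2C/M$; the union of these sets is relatively compact. By Skorokhod's theorem, after passing to a subsequence we may assume almost sure convergence. The limit then almost surely satisfies the conclusions of Propositions \ref{blowup} and \ref{rigid}.

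For each $k$, the law of $(\hat D_k,\hat X_k,\hat G_k)$ is invariant under translations in $x$. Also $y_*(x_k+r_kx)-y_*(x_k)\to0$ for each fixed $x$. Hence the joint law of $(S,\hat X,\hat G,\bar y)$ is translation invariant.

\step{2.} By \eqref{GD} and Lemma \ref{apriori}(iii), the random variables $\int_0^1\hat G_k$ are uniformly integrable. Moreover
\[
\bE\,\hat X_k\big((0,1)\big)=\frac{L_k^2}{2T_k}X(\Pi),\qquad \bE\int_0^1\hat G_k=\frac{L_k}{2T_k}\int_\Pi\sin^22\alpha .
\]
Define the stationary signed measure $\mathcal F:=\hat X+(c_*-\frac12\hat G)\,dx$. By Fatou's lemma its total variation has finite intensity, and \eqref{identity} gives
\begin{equation}\label{fatou}
\liminf_kL_k^2\Big(\frac{E_0(u_k)}{2T_k}-\frac43\Big)+c_*\ \ge\ \bE\,\mathcal F\big((0,1]\big).
\end{equation}

On $S$ we have $\hat G=0$ a.e. by \eqref{gain}, so $\mathcal F\ge c_*\,dx$ there. On a gap $I$ of length $p$, \eqref{gain} gives $\int_I\hat G\le Kp^2/2$. Note that $\Lambda\ge2$, with equality only for $\bar y=0$. Using \eqref{gapcost} and the definitions of $p_*$ and $c_*$, we find
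\begin{equation}\label{square}
\mathcal F(I)\ \ge\ \frac23(\Lambda-2)p^3+\frac43\,p\,(p-p_*)^2+\frac12\int_I\big(2K\dist(x,S)-\hat G\big)\,dx\ \ge\ 0 .
\end{equation}

Now spread the mass $\mathcal F(I)$ of each gap uniformly over that gap. This produces a nonnegative stationary measure. It has the same intensity as $\mathcal F$, because the expected mass moved from $(i,i+1]$ to $(j,j+1]$ depends only on $i-j$. So the right side of \eqref{fatou} is nonnegative, which proves (i).

\step{3.} Under the hypothesis of (ii), the left side of \eqref{fatou} is zero. Hence, almost surely, $S$ is null and all three terms in \eqref{square} vanish on every gap. Therefore $\bar y=0$, the set $S$ is a translate of $p_*\Z$, and equality holds in \eqref{gain}. By Proposition \ref{rigid}, $w$ is a horizontal translate of $p_*W(\cdot/p_*)$.

Thus the quantity displayed in (ii) tends to zero in probability along our subsequence. Since the sequence $L_k$ was arbitrary, (ii) follows.
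\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
For $L\ge2$ the least one-dimensional energy is $8T/3$, by \cite[Section 6]{GSV}. Proposition \ref{upper} with $N$ large gives a smaller value, and \eqref{expansion} gives the size of the difference. For the convergence, observe that
\[
\int\big|u-(\sgn(y-y_*(x)),0)\big|^2dy=4D(x).
\]
Lemma \ref{apriori} gives $\langle D\rangle\le C/L$ and $\langle\int v^2dy\rangle\le C/L^3$, and Theorem \ref{main}(ii) gives $y_*\to0$ in measure.
\end{proof}

\begin{rmrk}
The second conjecture of \cite{GSV} states that the critical point constructed there is a minimizer for all $L/H\in(L_0,L_1)$. According to their numerical integration, its energy per unit length tends to $4/3$ as $L/H$ increases to $L_1\approx2.14$. For $L/H\ge2$, Proposition \ref{upper} gives competitors whose energy per unit length is below $4/3$ by a locally uniform amount. So, granting that computation, the second conjecture fails near $L_1$.
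\end{rmrk}

Two questions are left open. One is the first conjecture of \cite{GSV}, that one-dimensional walls are optimal for $L/H<L_0$. The other is whether Theorem \ref{main} extends to all limits of minimizers of $E_\varepsilon$. In our argument, bounded variation is used to obtain the jump formula \eqref{chain} and to apply the divergence theorem. For divergence-free fields that formula has recently been established without bounded variation \cite{TWW}, and a version allowing a square-integrable divergence would be the main step.

\end{document}
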